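\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\LARGE\bf Stable Acceleration and Stable Big Rip with a Born-Infeld Type Scalar Field}
\vskip 0.4 in
\centerline{Abstract} \vskip 0.2 in
\begin{minipage}{5.5in}
{\hspace*{15pt}\small
A Born-Infeld (B-I) type scalar field with a potential can accelerate a homogeneous and isotropic universe, with $-1<\omega<-\frac13$ for the ordinary field and $\omega<-1$ for the phantom field. We remove the symmetry assumption. Under a regularity condition on the late-time expansion, we prove that these universes are nonlinearly stable solutions of the full Einstein equations when the limit of $\omega$ lies in $(-\frac53,-\frac13)$, and unstable when it lies below $-\frac53$. Every value in the stable range is attained by an explicit potential. In particular, an open set of inhomogeneous initial data ends in a big rip. The proof gives a stability criterion for a general Lagrangian $p(\varphi,X)$, which allows the Hubble rate and the sound speed to diverge.\\
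{\bf Keywords:} Dark energy; Born-Infeld type scalar field; Phantom cosmology; Nonlinear stability.\\
{\bf PACS:} 98.80.Cq, 04.20.Ex}
\end{minipage}
\end{center}

\section{Introduction}
\hspace*{15pt} Supernova distances and the microwave background indicate that the cosmic expansion is speeding up [1]. Scalar field models of the responsible dark energy are distinguished by the ratio $\omega=p/\rho$. Quintessence has $\omega>-1$. A phantom field has $\omega<-1$, and its density may diverge in finite time (a big rip) or in infinite time (a little rip) [2].

Lu [3] studied both possibilities for the B-I Lagrangian
\[
p=\frac1\eta\left[1-\sqrt{1-s\eta X}\right]-u(\varphi),\qquad X=-g^{\mu\nu}\varphi_{,\mu}\varphi_{,\nu},\quad \eta>0,\quad s=\pm1. \tag{1-1}
\]
We use signature $(-+++)$ and $8\pi G=1$, and all functions are smooth. In a flat Friedmann (FLRW) universe, [3] finds acceleration with $-1<\omega<-\frac13$ for $s=1$ and with $\omega<-1$ for $s=-1$, and asserts a late-time attractor with $\omega=-1$. Attractors of this and related models were later studied within homogeneous cosmology [4].

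Without symmetry, the known theorems concern special matter models. Ringstr\"om proved nonlinear stability for a canonical field at a nondegenerate positive minimum, and for exactly exponential potentials, extending work of Heinzle and Rendall [5]. Alho, Mena and Valiente Kroon treated canonical fields for which $u$ and $u''$ have positive limits [6]. There are theorems for fluids approaching de Sitter space, including Chaplygin gases [7], and recently for some decelerating models [8].

For the big rip, the results we know are approximate. Linear perturbation theory finds growing modes for $\omega<-\frac53$ [9], and a gradient expansion indicates that inhomogeneities become negligible near the rip [10]. In silent-universe models, Simpson, Bolejko and Walters find numerically that large shear can prevent the rip. They conjecture that when it occurs the spacetime scalar curvature diverges and the spatial one tends to zero [11]. We know of no nonlinear stability theorem without symmetry for a big rip or a little rip, or for runaway potentials such as inverse powers. We prove such theorems here.

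The method borrows several ideas. Comoving frames and the spectrum of the undifferentiated terms were used in [6,12]. Scale-normalized frame variables come from [13], and symmetrization of the frame equations by the constraints from [14]. Letting high derivatives grow and recovering decay by interpolation comes from work on the big bang [15]. The physical picture is that of separate universes [16]. Our additional step is a normalization by the {\it sound} horizon that keeps every coefficient bounded when the sound speed diverges, as it does at a B-I big rip.

Sec.2 derives the equations for a general Lagrangian, and Sec.3 proves the stability criterion (Theorem 1). Sec.4 obtains the range $-\frac53<\omega<-\frac13$ for (1-1) (Theorem 2) and proves the de Sitter attractor without symmetry (Theorem 3). Secs.5 and 6 give explicit potentials for $s=1$ and $s=-1$. Sec.7 is a summary.

\section{The Model with Lagrangian $p(\varphi,X)$}
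\hspace*{15pt} Where $X>0$ the field is a perfect fluid with pressure $p$, density $\rho=2Xp_X-p$ and squared sound speed $p_X/\rho_X$ [17]. Fix an expanding flat FLRW solution $(a,\bar\varphi)$, the {\it background}, on which $\tau=\ln a$ covers $[\tau_0,\infty)$. Let $H(\tau)$ be its Hubble rate and $c(\tau)$ its sound speed, and put
\[
\epsilon=-\frac{H_\tau}{H},\quad \chi=\frac{\epsilon_\tau}{\epsilon},\quad \psi=\frac{c_\tau}{c},\quad
\kappa=1-\epsilon-\psi,\quad \mu=3-\epsilon-2\psi+\chi. \tag{2-1}
\]
Then $\bar\rho=3H^2$ and $\bar\omega=-1+\frac23\epsilon$. Regard $\rho$ and $p$ as functions of $(\tau,\nu)$ by evaluating them at $(\bar\varphi(\tau),e^{-2\nu}\bar X(\tau))$, and define $W=\rho_\nu(\tau,\nu)/\rho_\nu(\tau,0)$. A subscript $\infty$ denotes the limit $\tau\to\infty$. We assume:
\begin{description}
\item[(C1)] $\epsilon\neq0$, $0<c^2<\infty$, $\inf c>0$, and $\epsilon,\chi,\psi$ have finite limits.
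\item[(C2)] For some $\nu_0>0$, the functions $W,1/W,W_\tau$ and each of their $\nu$-derivatives are bounded on $[\tau_0,\infty)\times[-\nu_0,\nu_0]$.
\item[(C3)] $\kappa_\infty>0$ and $\mu_\infty>0$.
\end{description}
Since $\epsilon$ converges and $\epsilon_\tau=\epsilon\chi$, we have $\epsilon_\infty\chi_\infty=0$. Since $\inf c>0$, we have $\psi_\infty\ge0$, so (C3) implies $\bar\omega_\infty<-\frac13$.

Now consider a solution with no symmetry, with spatial manifold $M$ closed and oriented. As $\epsilon\ne0$, $\bar\varphi$ is strictly monotone, and we define the time function by $\varphi=\bar\varphi(\tau)$. With zero shift,
\[
g=-N^2d\tau^2+h,\qquad N=n/H,\qquad n=e^\nu,\qquad X=e^{-2\nu}\bar X .
\]
Put $e_0=N^{-1}\partial_\tau$, $\partial_\tau h=2Nk$, $k=\frac13\theta h+\sigma$ and $S=Nk$. Transport an $h$-orthonormal frame by $\partial_\tau e_I=-S_{IJ}e_J$, where $I,J=1,2,3$. Let $D$ and $R_{IJ}$ be the connection and Ricci tensor of $h$, and let $[\ ]^{\rm TF}$ be the symmetric trace-free part. The Einstein equations and energy conservation give
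\begin{gather*}
e_0\theta=-\tfrac13\theta^2-|\sigma|^2-\tfrac12(\rho+3p)+N^{-1}\Delta N,\qquad e_0\rho=-\theta(\rho+p),\\
e_0\sigma_{IJ}=-\theta\sigma_{IJ}+[N^{-1}D_ID_JN-R_{IJ}]^{\rm TF}, \tag{2-2}\\
R=2\rho-\tfrac23\theta^2+|\sigma|^2,\qquad D_I\sigma_{IJ}=\tfrac23e_J\theta .
\end{gather*}

The sound horizon $\ell=c/H$ obeys $\ell_\tau=(1-\kappa)\ell$. Our unknown is $Z=(\nu,\Theta,E,A,\Sigma,\Gamma)$, where
\[
\Theta=c^2\Big(\frac\theta H-3\Big),\quad E_I=\ell e_I,\quad A_I=E_I\nu,\quad \Sigma=\ell\sigma,\quad
\Gamma_{IJK}=\ell\,h(D_{e_I}e_J,e_K). \tag{2-3}
\]
Every oriented 3-manifold has a global frame. We fix one, written $\partial_i$ although its members need not commute. The entries $E$ of $Z$ are the components in $E_I=E_I^i\partial_i$. Put $V_J=\Gamma_{IJI}$, and let $*$ denote any bilinear expression with constant coefficients. The definition of curvature and the variation formula for the connection give
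\begin{gather*}
\ell^2R_{IJ}=E_K\Gamma_{IJK}-E_IV_J+\Gamma*\Gamma,\qquad
S_{IJ}=n\Big[\Big(1+\frac{\Theta}{3c^2}\Big)\delta_{IJ}+\frac{\Sigma_{IJ}}c\Big],\\
\partial_\tau\Gamma_{IJK}=(1-\kappa)\Gamma_{IJK}-S_{IL}\Gamma_{LJK}+\ell(D_JS_{IK}-D_KS_{IJ}). \tag{2-4}
\end{gather*}

For the matter, $p_\nu=-(\rho+p)$ and $\rho_\nu=-2\epsilon H^2W/c^2$. Hence $\partial_\nu[n(\rho+p)]=n\rho_\nu$, and
\[
\rho=3H^2-\frac{2\epsilon H^2}{c^2}\int_0^\nu W d\nu',\qquad
n(\rho+p)=2\epsilon H^2\Big(1-\frac1{c^2}\int_0^\nu e^{\nu'}Wd\nu'\Big). \tag{2-5}
\]
Energy conservation reads $\rho_\nu\nu_\tau+[\rho_\tau+3n(\rho+p)]+n(\rho+p)\Theta/c^2=0$, with $\rho_\tau$ taken at fixed $\nu$. The bracket vanishes at $\nu=0$ and has $\nu$-derivative $\rho_{\nu\tau}+3n\rho_\nu$. Accordingly we define
\begin{gather*}
b=\frac1W\Big(1-\frac1{c^2}\int_0^\nu e^{\nu'}Wd\nu'\Big),\qquad j=\int_0^\nu(3e^{\nu'}-2e^\nu)Wd\nu',\\
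f=-\frac1W\int_0^\nu\big[W_\tau+(\chi-2\epsilon-2\psi+3e^{\nu'})W\big]d\nu'. \tag{2-6}
\end{gather*}
At $\nu=0$ we have $b=1$, $f=j=0$, $f_\nu=\epsilon-\mu$ and $j_\nu=1$. Substitution in Eqs.(2-2) and (2-4) yields
\begin{align*}
\partial_\tau\nu&=b\Theta+f, \tag{2-7}\\
\partial_\tau\Theta&=(2\psi+\epsilon)\Theta+\epsilon j-n\Big(2\Theta+\frac{\Theta^2}{3c^2}+|\Sigma|^2\Big)\\
&\quad+n(E_IA_I+V_IA_I+|A|^2), \tag{2-8}\\
\partial_\tau E_I&=(1-\kappa)E_I-S_{IJ}E_J, \tag{2-9}\\
\partial_\tau A_I&=(1-\kappa+b_\nu\Theta+f_\nu)A_I-S_{IJ}A_J+bE_I\Theta, \tag{2-10}\\
\partial_\tau\Sigma_{IJ}&=\Big(1-\kappa-3n-\frac{n\Theta}{c^2}\Big)\Sigma_{IJ}\\
&\quad+\frac nc\big[E_I(V_J+A_J)-E_K\Gamma_{IJK}+(\Gamma,A)*(\Gamma,A)\big]^{\rm TF}, \tag{2-11}\\
\partial_\tau\Gamma_{IJK}&=(1-\kappa)\Gamma_{IJK}-S_{IL}\Gamma_{LJK}+A_JS_{IK}-A_KS_{IJ}\\
&\quad+\frac nc(E_J\Sigma_{IK}-E_K\Sigma_{IJ}+\Gamma*\Sigma)+\frac n{3c^2}(\delta_{IK}E_J\Theta-\delta_{IJ}E_K\Theta). \tag{2-12}
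\end{align*}
The constraints become
\begin{align*}
{\cal C}_J&:=E_I\Sigma_{IJ}-\frac2{3c}E_J\Theta+\Gamma*\Sigma=0, \tag{2-13}\\
{\cal C}_0&:=E_IV_I-2\Theta-\frac{\Theta^2}{3c^2}-2\epsilon\int_0^\nu Wd\nu'+\frac12|\Sigma|^2+\Gamma*\Gamma=0. \tag{2-14}
\end{align*}
No positive power of $c$ and no factor of $H$ remains. Moreover, every spatial derivative is multiplied by $E$, which is itself part of $Z$.

\section{Stability of the Accelerating Phase}
\hspace*{15pt} Call a system {\it admissible} if it has the form
\[
\partial_\tau Z={\cal L}(\tau)Z+{\cal B}^I(\tau,Z)E_IZ+Q(\tau,Z), \tag{3-1}
\]
where ${\cal L}$ is bounded, $Q=O(|Z|^2)$, and ${\cal B}^I,Q$ and each of their $Z$-derivatives are bounded for $\tau\ge\tau_0$, $|Z|\le z_0$. By (C1) and (C2), Eqs.(2-7)--(2-12) are admissible for small $z_0$.

\medskip\noindent{\it The linear part.} The matrix ${\cal L}$ is block triangular, since the only coupling between its blocks is the term $A_J\delta_{IK}-A_K\delta_{IJ}$ in Eq.(2-12). The diagonal blocks are
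\[
(\nu,\Theta):\begin{pmatrix}\epsilon-\mu&1\\ \epsilon&-2\kappa-\epsilon\end{pmatrix},\qquad
E,\Gamma:\ -\kappa,\qquad \Sigma:\ -2-\kappa,\qquad A:\ \epsilon-\mu-\kappa .
\]
Use $\mu=1+\epsilon+2\kappa+\chi$. The first block has trace $-\mu-2\kappa$ and determinant $2\kappa\mu+\epsilon\chi$, so its limit has eigenvalues $-\mu_\infty$ and $-2\kappa_\infty$. The last block tends to $-\mu_\infty-\kappa_\infty$ if $\epsilon_\infty=0$, and to $-1-3\kappa_\infty$ otherwise. Thus all eigenvalues of ${\cal L}_\infty$ are at most $-\beta_*$, where $\beta_*=\min(\kappa_\infty,\mu_\infty)>0$.

\medskip\noindent{\it The principal part.} Put $\alpha=\frac nb(1+\frac2{3c^2})$. To the right sides of Eqs.(2-8), (2-10) and (2-12) add, respectively,
\[
-\frac n{3c^2}{\cal C}_0,\qquad \frac n{c\alpha}{\cal C}_I,\qquad \frac nc(\delta_{IK}{\cal C}_J-\delta_{IJ}{\cal C}_K).
\]
This gives a second admissible system, which every solution also satisfies. Let $P$ be the matrix of the quadratic form $\nu^2+\Theta^2+|E|^2+\alpha|A|^2+|\Sigma|^2+\frac12|\Gamma|^2$.

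Take any vector function $Y$ with the index symmetries of $Z$, and name its entries as for $Z$. Using $\Gamma_{IJK}=-\Gamma_{IKJ}$, the four nonzero rows contribute to $n^{-1}Y\cdot P{\cal B}^IE_IY$ as follows:
\begin{align*}
\Theta:&\quad \Theta E_IA_I-\tfrac1{3c^2}\Theta E_IV_I,\\
A:&\quad A_IE_I\Theta+\tfrac1cA_JE_I\Sigma_{IJ},\\
\Sigma:&\quad \tfrac1c\Sigma_{IJ}E_I(V_J+A_J)-\tfrac1c\Sigma_{IJ}E_K\Gamma_{IJK},\\
\Gamma:&\quad \tfrac1cV_JE_I\Sigma_{IJ}-\tfrac1c\Gamma_{IJK}E_K\Sigma_{IJ}-\tfrac1{3c^2}V_IE_I\Theta .
\end{align*}
Their sum is
\[
E_I\Big(\Theta A_I-\frac{\Theta V_I}{3c^2}+\frac1c\Sigma_{IJ}(V_J+A_J)-\frac1c\Sigma_{JK}\Gamma_{JKI}\Big). \tag{3-2}
\]
Hence each $P{\cal B}^I$ is symmetric. Also $P$, $P^{-1}$ and the first derivatives of $P(\tau,Z)$ are bounded.

The two systems are combined in the next lemma. Sobolev norms are defined by words in the $\partial_i$ and a fixed volume form.

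\medskip\noindent{\bf Lemma.} {\it Let a smooth $Z$ solve two admissible systems on $[\tau_1,\tau_2)\times M$. Suppose that in the first, ${\cal L}$ converges to a matrix with spectrum in ${\rm Re}\le-\beta_*<0$. Suppose that the second has a positive symmetrizer $P$ with the bounds just stated. There are $m,\delta_0,C$, independent of $\tau_1\ge\tau_0$ and $\tau_2$, such that $\|Z(\tau_1)\|_{H^m}=\delta\le\delta_0$ implies:
\begin{itemize}
\item $\|Z\|_{C^1}\le C\delta\le z_0/2$, and every $H^l$ norm is bounded on bounded intervals;
\item if $\tau_2=\infty$, then $\|Z\|_{C^l}=O(e^{-\beta\tau})$ for all $l$ and all $\beta<\beta_*$.
\end{itemize}}

\noindent{\it Proof.} Work on an interval where $\|Z\|_{C^1}\le\delta_1\le z_0$, and put $T=\tau-\tau_1$ and ${\cal I}=\int_{\tau_1}^\tau\|Z\|_{C^1}d\tau'$.

For $\beta<\beta_*$, the propagator of the first ${\cal L}(\tau)$ from $\tau'$ to $\tau$ is bounded by $C_\beta e^{-\beta(\tau-\tau')}$, because ${\cal L}$ converges. The other terms in Eq.(3-1) are bounded by $C\|Z\|_{C^1}\|Z\|_{C^0}$. Duhamel's formula and Gr\"onwall's inequality give
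\[
\|Z(\tau)\|_{C^0}\le C_\beta\,\delta\,e^{-\beta T+C_\beta{\cal I}}. \tag{3-3}
\]

In the second system, let $Y$ run over the derivatives of $Z$ of order at most $l$, and put ${\cal E}_l=\sum\int_MY\cdot PY$. The matrix ${\cal L}$ commutes with the $\partial_i$, and the total time derivative of $P$ is bounded. These two terms contribute at most $2\Lambda{\cal E}_l$ to $d{\cal E}_l/d\tau$, with $\Lambda$ {\it independent of $l$}.

The coefficients $F^i={\cal B}^IE^i_I$ vanish at $Z=0$. So, after integration by parts, the symmetric principal term contributes at most $C\|Z\|_{C^1}{\cal E}_l$. By the Moser inequalities, the commutators and the derivatives of $Q$ have $L^2$ norm at most
\[
C_l\big(\|F\|_{C^1}\|Z\|_{H^l}+\|F\|_{H^l}\|Z\|_{C^1}+\|Z\|_{C^0}\|Z\|_{H^l}\big)\le C_l\|Z\|_{C^1}\|Z\|_{H^l}.
\]
Therefore
\[
\|Z(\tau)\|_{H^l}\le C\|Z(\tau_1)\|_{H^l}\,e^{\Lambda T+C_l{\cal I}}. \tag{3-4}
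\]

Choose $m>3$ so that $\beta_1=\frac12\beta_*(1-\frac3m)-\frac3m(\Lambda+1)>0$. Take $\beta=\frac34\beta_*$, and choose $\delta_1$ with $C_\beta\delta_1\le\frac14\beta_*$ and $C_m\delta_1\le1$. Sobolev embedding and interpolation give
\[
\|Z\|_{C^1}\le C\|Z\|_{H^3}\le C\|Z\|_{L^2}^{1-3/m}\|Z\|_{H^m}^{3/m}\le C\delta e^{-\beta_1T}.
\]
For small $\delta_0$ this is below $\delta_1/2$. By continuity the estimate holds on all of $[\tau_1,\tau_2)$, and ${\cal I}$ is bounded. Then Eq.(3-3) gives decay at every rate below $\beta_*$, while Eq.(3-4) bounds the growth of every $H^l$ norm by the same rate $\Lambda$. Interpolation with $l$ large gives the last assertion. $\square$

\medskip\noindent{\it Global existence.} We use the standard local theory [18]. In harmonic coordinates the equations form a diagonal system of quasilinear wave equations, with the light cone for $g$ and the sound cone for $\varphi$. Smooth data satisfying the constraints, on a closed slice spacelike for both cones, have a smooth local development. It is unique up to diffeomorphism, and on compact time intervals it depends continuously on the data in high Sobolev norms.

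For small $Z$ the local squared sound speed is $c^2b/n>0$, so the slices of constant $\varphi$ qualify. Start from such a slice with $\|Z\|_{H^m}\le\delta_0$ and put the local solution in our gauge. Suppose its maximal interval with $|Z|<z_0$ ends at $\tau_2<\infty$. By the Lemma and the equations, $Z$ extends smoothly to $\tau_2$ with $|Z|\le z_0/2$. The frame stays invertible by the linear equation (2-9). The limiting data satisfy the constraints, so they can be evolved further. The two pieces join smoothly, because Eqs.(2-7)--(2-12) determine all time derivatives at $\tau_2$. This contradicts maximality, so $\tau_2=\infty$.

\medskip\noindent{\it Asymptotics.} We have $\partial_\tau(ae_I)=-(S_{IJ}-\delta_{IJ})\,ae_J$, and $S_{IJ}-\delta_{IJ}$ decays exponentially in every $C^l$. So $ae_I$ converges smoothly to a frame, and $a^{-2}h$ to a metric $h_\infty$. Eqs.(2-3) and (2-5) give, uniformly on $M$ and for every $\beta<\beta_*$,
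\[
\Big|\frac\theta{3H}-1\Big|+\frac{|\sigma|}H+\Big|\frac\rho{3H^2}-1\Big|+\Big|\frac{1+\omega}{1+\bar\omega}-1\Big|=O(e^{-\beta\tau}). \tag{3-5}
\]

Let $U$ be the tangent of a future causal geodesic, and put $w=-g(U,e_0)$. Since $k$ is positive, the geodesic equation gives $dw/d\tau\le n|A|w/c$. So $w$ is bounded, and the affine parameter $\int N\,d\tau/w$ diverges if $\int^\infty d\tau/H=\infty$.

If instead $\int^\infty d\tau/H<\infty$, then $H\to\infty$, since $\epsilon$ is bounded. Every causal curve leaving the slice $\tau$ then has length at most $C\int_\tau^\infty d\tau'/H$. The spacetime scalar curvature $\rho(1-3\omega)$ diverges uniformly by Eq.(3-5), while $R=O(a^{-2})$.

\medskip\noindent{\it Initial data.} Take any metric $h_0$ on $M$ and set $h=L^2h_0$, $\Theta=\Sigma=0$ at time $\tau_1$. The momentum constraint holds. The Hamiltonian constraint is $\ell^2R=-4\epsilon\int_0^\nu Wd\nu'$, which for large $L$ has a solution $\nu=O(L^{-2})$. Then $\|Z\|_{H^m}=O(L^{-1})$.

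On the background itself, with $M=\mathbb T^3$, the only nonzero entry of $Z$ is $E^i_I=\delta^i_I\,c/(aH)$. This tends to zero because $\kappa_\infty>0$. Choose $\tau_1$ with $\|Z(\tau_1)\|_{H^m}<\delta_0/2$. By continuous dependence, any small perturbation of the background data reaches a spacelike level set $\varphi=\bar\varphi(\tau_1)$ on which $\|Z\|_{H^m}<\delta_0$. We have proved:

\medskip\noindent{\bf Theorem 1.} {\it Assume (C1)--(C3), and let $M$ be a closed oriented 3-manifold. There are $m$ and $\delta_0>0$ with the following property. Smooth data satisfying the constraints, with $\varphi=\bar\varphi(\tau_1)$, $\bar\varphi_\tau\,e_0\varphi>0$ and $\|Z\|_{H^m}\le\delta_0$, evolve for all $\tau\ge\tau_1$. Moreover:
\begin{enumerate}
\item $a^{-2}h$ converges smoothly to a metric, and Eq.(3-5) holds.
\item If $\int^\infty d\tau/H=\infty$, the spacetime is future causally geodesically complete.
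\item If $\int^\infty d\tau/H<\infty$, every timelike curve ends within finite proper time in a big rip. There $\theta$, $\rho$ and the spacetime scalar curvature diverge, and the spatial scalar curvature tends to zero.
\end{enumerate}
Such data exist in every conformal class on $M$. On $\mathbb T^3$, the conclusions hold for every smooth solution of the constraints close enough to the background data in a high Sobolev norm.}

\medskip In particular, the two curvature limits conjectured for silent models in [11] hold for these solutions of the full equations.

\section{The Model with B-I Lagrangian $\frac1\eta[1-\sqrt{1-s\eta X}]-u(\varphi)$}
\hspace*{15pt} Put $\gamma=(1-s\eta X)^{-1/2}$. Then $\rho=(\gamma-1)/\eta+u$, $\rho+p=(\gamma-\gamma^{-1})/\eta$, and the sound speed is $1/\gamma$. It follows that
\[
W=n\Big[1+\frac{n^2-1}{c^2}\Big]^{-3/2},\qquad \frac1c-c=2\eta\epsilon H^2,\qquad \psi=\frac{c^2-1}{c^2+1}(\chi-2\epsilon). \tag{4-1}
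\]
Call a background {\it regular} if $\epsilon\neq0$ at late times and $\epsilon,\chi$ have finite limits. For such a background $\inf c>0$. Indeed $c\ge1$ if $s=-1$, and $\epsilon H^2$ is bounded if $s=1$.

If $\epsilon_\infty<0$, then $\chi_\infty=0$ and $c\to\infty$, so $\psi_\infty=-2\epsilon_\infty$. If $\epsilon_\infty\ge0$, then $\chi_\infty\le0$ because $\epsilon$ is bounded. Either $\chi-2\epsilon\to0$, or its limit is negative, in which case $\epsilon H^2\to0$ and $c\to1$. In both cases $\psi_\infty=0$. Thus (C1) holds. So does (C2), since $W$ is a smooth function of $\nu$ and $c^{-2}$. Finally,
\[
\kappa_\infty=1-|\epsilon_\infty|,\qquad
\mu_\infty=\begin{cases}3-\epsilon_\infty,&\epsilon_\infty>0,\\ 3+\chi_\infty,&\epsilon_\infty=0,\\ 3(1+\epsilon_\infty),&\epsilon_\infty<0.\end{cases} \tag{4-2}
\]

Suppose now that $\epsilon_\infty<-1$, and consider the nearby flat FLRW solutions. For them Eq.(2-14) gives $\Theta=-\epsilon\nu+O(\nu^2)$, so Eq.(2-7) becomes
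\[
\partial_\tau\nu=(-\mu+O(\nu))\,\nu,\qquad \mu_\infty<0.
\]
There is therefore a fixed $\nu_1>0$ such that any nonzero $|\nu|<\nu_1$ at a late time grows to $\nu_1$. By Eq.(2-5), $(1+\omega)/(1+\bar\omega)=e^{-\nu}(1+O(c^{-2}))$ then differs from $1$ by a fixed amount. We conclude:

\medskip\noindent{\bf Theorem 2.} {\it Consider a regular background of the Lagrangian (1-1).
\begin{enumerate}
\item If $-\frac53<\bar\omega_\infty<-\frac13$ and $\chi_\infty>-3$, all conclusions of Theorem 1 hold. The condition on $\chi_\infty$ is automatic unless $\bar\omega_\infty=-1$.
\item If $\bar\omega_\infty<-\frac53$, the background is unstable. Arbitrarily small homogeneous perturbations change $\omega$, at equal $\varphi$, by a fixed amount.
\end{enumerate}}

The second case does occur. Take $H=H_0e^{-\epsilon\tau}$ with constant $\epsilon<-1$ and find $c$ from Eq.(4-1). Then $\bar X=(c^2-1)/\eta$ determines $\bar\varphi$, and $u(\bar\varphi)=3H^2+(1-c^{-1})/\eta$ defines the potential.

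The value $-\frac53$ agrees with the linear results of [9], but in the sense of Theorem 1 it depends on the Lagrangian. The canonical field $p=\frac s2X-u$ has $c=1$ and $W=n^{-2}$. For $s=-1$ and $u=u_0e^{\lambda\varphi}$ it has the solution $\bar\varphi_\tau=\lambda$, $H^2=u/(3+\frac12\lambda^2)$, with $\epsilon=-\frac12\lambda^2$. Here (C1)--(C3) always hold, so this big rip is stable for {\it every} $\omega<-1$.

\medskip
Theorem 2 omits a field that oscillates about an extremum, and a constant potential, where $\chi_\infty=-6$. The Lemma covers these too. Let $u(\varphi_*)=3H^2>0$, with $H$ now constant. Assume either that $u'(\varphi_*)=0$ and $su''(\varphi_*)>0$, or that $u$ is constant.

Use the geodesic gauge $N=1/H$, and set $\nu=A=\epsilon=0$, $c=\kappa=1$ in Sec.2. Take
\[
Z=(\Theta,E,\Sigma,\Gamma,\xi,\Phi_0,\Phi_I),\qquad \xi=\varphi-\varphi_*,\quad\Phi_0=\partial_\tau\varphi,\quad\Phi_I=E_I\varphi,
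\]
omitting $\xi$ when $u$ is constant. The stress tensor is $-u(\varphi_*)g+O(|Z|^2)$. So Eqs.(2-8), (2-9) and (2-11)--(2-14) acquire only undifferentiated quadratic terms, and Eq.(3-2) holds with $A$ deleted.

The field equation is $G^{\mu\nu}\nabla_\mu\nabla_\nu\varphi=su'/\gamma$, where $G^{\mu\nu}=g^{\mu\nu}-s\eta\gamma^2\nabla^\mu\varphi\nabla^\nu\varphi$. In the frame it gives $\partial_\tau\xi=\Phi_0$ and
\begin{align*}
-G^{00}\partial_\tau\Phi_0&=2G^{0I}E_I\Phi_0+G^{IJ}E_I\Phi_J-3\Phi_0-\frac{su''(\varphi_*)}{H^2}\xi+O(|Z|^2),\\
\partial_\tau\Phi_I&=E_I\Phi_0-S_{IJ}\Phi_J, \tag{4-3}
\end{align*}
where the remainder contains no derivatives. This block is symmetrized by $\xi^2-G^{00}\Phi_0^2+G^{IJ}\Phi_I\Phi_J$. The eigenvalues of ${\cal L}$ are $-1,-2,-3$ and, when $\xi$ is present, the roots of $x^2+3x+su''(\varphi_*)/H^2$. All have negative real part. For small $Z$ the slices are spacelike for both cones. The Lemma and the arguments following it therefore give:

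\medskip\noindent{\bf Theorem 3.} {\it For these potentials and either sign of $s$, smooth data on $M$ with small $\|Z\|_{H^m}$ have a future causally geodesically complete development. On it $Z$ decays exponentially in every $C^l$, $e^{-2\tau}h$ converges smoothly, and $\omega\to-1$ uniformly. In particular, every expanding flat FLRW solution on $\mathbb T^3$ with $(\varphi,\dot\varphi)\to(\varphi_*,0)$ is nonlinearly stable.}

\medskip This proves the attractor statement of [3] without symmetry, and covers the future of its phantom example with constant potential.

\section{The Model with Lagrangian $\frac1\eta[1-\sqrt{1-\eta X}]-u(\varphi)$}
\hspace*{15pt} It remains to produce regular backgrounds from given potentials. We drop the bars and put $\Pi=\gamma\dot\varphi$ and $z=-su'/(H\Pi)$. For either sign of $s$ we have $\gamma^2=1+s\eta\Pi^2$ and
\begin{gather*}
\Pi_\tau=-3\Pi-\frac{su'}H,\qquad \epsilon=\frac{s\Pi^2}{2\gamma H^2},\qquad \varphi_\tau^2=2|\epsilon|c,\\
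z_\tau=z(3+\epsilon-z)-\frac{su''}{\gamma H^2},\qquad \chi=(1+c^2)(z-3)+2\epsilon. \tag{5-1}
\end{gather*}
We shall use the following fact twice.

\medskip\noindent{\bf (F)} {\it If $z>0$, $c$ is bounded, $\varphi\to\infty$, $\epsilon\to0$ and $u''/(\gamma H^2)\to0$, then $\chi\to0$.}

\medskip Indeed, $z_\tau=z(3-z)+o(1)(1+z)$ forces $z\to0$ or $z\to3$. If $z\to0$, then eventually $\chi\le-2$, so $\varphi_\tau$ is integrable, contrary to $\varphi\to\infty$. Hence $z\to3$ and $\chi\to0$.

Now let $s=1$. Suppose that $u>0$ and $u'<0$ for large $\varphi$, and that
\[
u'/u\to-\lambda,\qquad u''/u\to\lambda^2,\qquad 0\le\lambda<\sqrt2 . \tag{5-2}
\]
Start at large $\varphi$ with $\Pi>0$ small and $x=\Pi/H<2$. Then $\Pi$ stays positive, $H$ decreases and $\gamma$ is bounded, so the solution exists for all $t$. Since $\epsilon\le3$, $\tau\to\infty$. Also $\varphi\to\infty$, since otherwise $\Pi$ would tend to the positive limit of $-u'/(3H)$.

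The forcing term obeys $|u'|/H\le\sqrt3\,|u'|/\sqrt u\to0$. Hence $\gamma$ stays close to $1$ and tends to $1$. Using $u/H^2=3-x^2/(\gamma+1)$ and $\epsilon=x^2/(2\gamma)$, we obtain
\[
x_\tau=(3-\tfrac12x^2)(\lambda-x)+o(1)\qquad (0<x\le2),
\]
with an error that is small from the start. So $x$ remains below $2$ and tends to $\lambda$. If $\lambda>0$, then $z\to3-\frac12\lambda^2$, and Eq.(5-1) gives $\chi\to0$. If $\lambda=0$, (F) gives the same.

Thus every potential obeying Eq.(5-2) has a nonlinearly stable, future complete accelerating phase with
\[
\omega\to-1+\tfrac13\lambda^2\in[-1,-\tfrac13). \tag{5-3}
\]
Examples are $\varphi^{q}e^{-\lambda\varphi}$ with $\lambda>0$, $\varphi^{-q}$ with $q>0$, and $\exp(-\varphi^q)$ with $0<q<1$. The condition $u>1/\eta$ of [3] is not needed. With $\gamma=1$ the same proof applies to the canonical field, and so extends the accelerated stability results of [5] to all potentials obeying Eq.(5-2).

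\section{The Model with Lagrangian $\frac1\eta[1-\sqrt{1+\eta X}]-u(\varphi)$}
\hspace*{15pt} Here $0<\gamma\le1$ and $3H^2=u+O(1)$. Suppose first that, as $\varphi\to\infty$,
\[
u\to\infty,\qquad u'>0,\qquad u''/u\to0,\qquad \limsup\frac{\eta u'^2}{3u}<q<1 . \tag{6-1}
\]
For large $\varphi$ we have $u'/(3H)<\sqrt{q/\eta}$, so Eq.(5-1) preserves the region $0<\Pi\le\sqrt{q/\eta}$. There $c$ and $\dot\varphi$ are bounded, and the solution exists for all $t$. As in Sec.5, $\tau\to\infty$ and $\varphi\to\infty$. Hence $H\to\infty$ and $\epsilon\to0$, and (F) gives $\chi\to0$. By Theorem 2 this is a {\it nonlinearly stable little rip}: the spacetime is future complete and $\omega\to-1$ from below, while $\rho\to\infty$.

Eq.(6-1) includes $u=u_0+u_2\varphi^2$ for $0<u_2<3/(4\eta)$. At the critical coefficient, take
\[
u=\frac1\eta\Big(1+\frac34\varphi^2+\frac B{\varphi^2}\Big),\qquad B>-1, \tag{6-2}
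\]
for large $\varphi$, and put $y=\varphi^2\gamma$. Energy conservation, $d\rho/d\varphi=3H\Pi$, becomes
\[
\frac{d\gamma}{d\varphi}+\frac32\varphi-\frac{2B}{\varphi^3}
=\frac32\varphi\sqrt{\Big(1+\frac{4(y+B)}{3\varphi^4}\Big)\Big(1-\frac{y^2}{\varphi^4}\Big)} .
\]
Uniformly for bounded $y$, this gives
\[
\varphi\frac{dy}{d\varphi}=3B+3y-\frac34y^2+O(\varphi^{-4}). \tag{6-3}
\]
The quadratic has the root $y_*=2+2\sqrt{1+B}$, where its derivative is $-3\sqrt{1+B}<0$. So solutions starting near $y_*$ at large $\varphi$ satisfy $y\to y_*$ and $\varphi\,dy/d\varphi\to0$. Along them
\[
\epsilon=-\frac2y\cdot\frac{1-y^2\varphi^{-4}}{1+\frac43(y+B)\varphi^{-4}},\qquad
\frac{d\ln\varphi}{d\tau}=\frac{\Pi}{\gamma H\varphi}\to\frac2{y_*}.
\]
Therefore $\tau\to\infty$, $\chi\to0$, $\epsilon_\infty=-2/y_*$ and $\int^\infty d\tau/H<\infty$. By Theorem 2 the potential (6-2) has a {\it nonlinearly stable big rip} with
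\[
\omega\to-1-\frac{2}{3\,(1+\sqrt{1+B})}. \tag{6-4}
\]
The quadratic potential $B=0$ gives $\omega\to-\frac43$. As $B$ runs over $(-1,\infty)$, Eq.(6-4) covers exactly $(-\frac53,-1)$. Together with Eq.(5-3), this exhausts the stable range of Theorem 2.

\section{Summary}
\hspace*{15pt} The accelerating phases of the B-I scalar field persist without homogeneity or isotropy. Regular backgrounds with $-\frac53<\omega_\infty<-\frac13$ and $\chi_\infty>-3$ are nonlinearly stable, and so are the de Sitter states of Theorem 3. Regular backgrounds with $\omega_\infty<-\frac53$ are unstable. The phantom field has stable little rips and stable big rips, and such solutions exist on every closed oriented 3-manifold. Theorem 1 applies equally to any other Lagrangian and background obeying (C1)--(C3).

These results are classical, concern small data in the variables $Z$, and include no other matter. They do not address the quantum instability of phantom fields. The endpoint $\omega_\infty=-\frac53$ is left open. The upper endpoint $-\frac13$ is where acceleration stops, and we claim no instability beyond it (compare [8]).

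\vskip 0.4in
{\noindent\Large\bf References}
{\small
\begin{description}
\item{1.} A.G.Riess et al., Astron.J. 116, 1009 (1998);\\ S.Perlmutter et al., Ap.J. 517, 565 (1999);\\ D.N.Spergel et al., astro-ph/0302209.
\item{2.} R.R.Caldwell, M.Kamionkowski and N.N.Weinberg, Phys.Rev.Lett. 91, 071301 (2003);\\ P.H.Frampton, K.J.Ludwick and R.J.Scherrer, Phys.Rev.D 84, 063003 (2011).
\item{3.} H.Q.Lu, hep-th/0312082.
\item{4.} W.Fang, H.Q.Lu, Z.G.Huang and K.F.Zhang, hep-th/0409080;\\ V.Faraoni, gr-qc/0506095;\\ A.D.Rendall, gr-qc/0403070; Class.Quant.Grav. 22, 1655 (2005); 23, 1557 (2006).
\item{5.} H.Ringstr\"om, Invent.Math. 173, 123 (2008); Commun.Math.Phys. 290, 155 (2009);\\ J.M.Heinzle and A.D.Rendall, gr-qc/0506134.
\item{6.} A.Alho, F.C.Mena and J.A.Valiente Kroon, arXiv:1006.3778.
\item{7.} I.Rodnianski and J.Speck, J.Eur.Math.Soc. 15, 2369 (2013);\\ P.G.LeFloch and C.Wei, arXiv:1512.03754;\\ C.Liu and C.Wei, arXiv:1810.11788.
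\item{8.} L.Bernhardt, arXiv:2508.15303;\\ L.Bernhardt, D.Fajman and Z.Wyatt, arXiv:2607.09326.
\item{9.} J.C.Fabris, D.F.Jardim and S.V.B.Gon\c calves, arXiv:0712.0272;\\ J.D.Barrow and S.Z.W.Lip, arXiv:0901.1626.
\item{10.} M.Giovannini, astro-ph/0507369.
\item{11.} G.Simpson, K.Bolejko and S.Walters, arXiv:2612.03097.
\item{12.} H.Friedrich, Phys.Rev.D 57, 2317 (1998);\\ O.A.Reula, Phys.Rev.D 60, 083507 (1999).
\item{13.} C.Uggla, H.van Elst, J.Wainwright and G.F.R.Ellis, Phys.Rev.D 68, 103502 (2003).
\item{14.} G.Fournodavlos and J.Smulevici, arXiv:2006.01498.
\item{15.} I.Rodnianski and J.Speck, J.Eur.Math.Soc. 24, 167 (2022);\\ G.Fournodavlos, I.Rodnianski and J.Speck, J.Amer.Math.Soc. 36, 827 (2023).
\item{16.} D.S.Salopek and J.R.Bond, Phys.Rev.D 42, 3936 (1990);\\ D.H.Lyth, K.A.Malik and M.Sasaki, JCAP 05, 004 (2005).
\item{17.} J.Garriga and V.F.Mukhanov, Phys.Lett.B 458, 219 (1999).
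\item{18.} Y.Four\`es-Bruhat, Acta Math. 88, 141 (1952);\\ T.J.R.Hughes, T.Kato and J.E.Marsden, Arch.Rat.Mech.Anal. 63, 273 (1977).
\end{description}}
\end{document}
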